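\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BE}{\mathbb E}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\tod}{\stackrel{\mathrm d}{\longrightarrow}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}

\begin{document}
\title{Efficient estimation for Poisson--Laguerre tessellations\\ from the cells alone}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A stationary Poisson--Laguerre tessellation in dimension $d\ge2$ is observed in a
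growing window, while its nuclei and weights remain unknown. We show that the
weight measure can be estimated consistently from these data, up to an
unavoidable shift. The proposed estimator is explicit and asymptotically normal
at the parametric rate, with a variance given by a single integral. It attains
the local asymptotic minimax bound, even in competition with estimators that
know the nuclei and weights of all observed cells. Consistency and asymptotic
normality extend to planar sections of spatial tessellations.
\end{abstract}

\section{Introduction}

Let $\eta$ be a Poisson process on $\R^d\times\R$, $d\ge2$, with intensity measure
$\mu(\dd x,\dd h)=\dd x\,F(\dd h)$. A point $(x,h)\in\eta$ is a \emph{generator} with
\emph{nucleus} $x$ and \emph{weight} $h$. For a measure on $\R$ we write
$F(z):=F((-\infty,z])$ and $Ff:=\int f\,\dd F$. Our standing assumption is that
\begin{equation}\label{class}
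F\ne0,\quad\text{the support of $F$ is bounded below,}\quad
\text{$F(z)$ grows at most polynomially.}
\end{equation}
Atoms are allowed, and $F$ may be infinite. Put
\[
U(y):=\min_{(x,h)\in\eta}\bigl(\|y-x\|^2+h\bigr),\qquad y\in\R^d .
\]
The \emph{cell} of a generator is the set of points $y$ at which it attains this
minimum. The non-empty cells form the \emph{Poisson--Laguerre tessellation}
\cite{LZ,GW}, a standard model for foams and polycrystals. We call their
generators \emph{visible} and denote the set of them by $\eta^*$. Let $|A|$ be the
volume of $A\subset\R^d$, let $B(x,t)$ be the closed ball, and let
$\kappa_d:=|B(0,1)|$. The set $\{U\le t\}$ is a Boolean model of balls, and
\begin{equation}\label{Lambda}
\BP(U(y)>t)=e^{-\Lambda(t)},\qquad
\Lambda(t)=\Lambda_F(t):=\kappa_d\int(t-h)_+^{d/2}\,F(\dd h).
\end{equation}

Nonparametric estimation of $F$ was introduced by van der Jagt, Jongbloed and
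Vittorietti \cite{JJV1}, who gave two consistent estimators. Bhattacharjee,
Gusakova and Hirsch \cite{BGH} proved quantitative and functional central limit
theorems for the statistics behind them. These estimators require the visible
generators. An image, however, shows only the cells, and the cells do not
determine their generators \cite{Duan}. An inversion procedure which selects
generators for the observed cells was proposed in \cite{JJV2}. In the
simulations reported there, estimates based on the selected generators were less
accurate than those based on the true ones, and their consistency was posed as
an open problem \cite[Section 7]{JJV2}. We show that, with a suitable inversion,
estimation from the cells is consistent and asymptotically loses no accuracy at
all. The results concern the inversion defined below; the particular procedure
of \cite{JJV2} is not analysed here.

Adding a constant to all weights does not change the cells, so a normalization
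is needed. Fix a smooth probability density $\varphi$ with compact support and put
$g(h):=\kappa_d\int\varphi(t)(t-h)_+^{d/2}\,\dd t$. We call $F$ \emph{normalized} if
\begin{equation}\label{norm}
Fg=\int\varphi(t)\Lambda(t)\,\dd t=1 .
\end{equation}
The function $g$ is smooth, vanishes on a right half-line, tends to $\infty$ at
$-\infty$, and satisfies $g'<0$ where $g>0$. Hence every measure $F$ as in
\eqref{class} has exactly one normalized translate $F^\circ$.

The data are the intersections of the cells with $W_n:=[-n,n]^d$. Set
\[
r:=\log n,\qquad \eps:=n^{-d/2},\qquad V:=W_{n-5r},\qquad V':=W_{n-10r}.
\]
Let $\mathcal L$ be the space of restrictions to $V$ of the continuous functions
on $W_n$ which are affine on every cell. Choose $\Phi\in\mathcal L$ such that
$\widehat U(y):=\|y\|^2-\Phi(y)$ satisfies the $d+2$ linear equations
\begin{equation}\label{inv}
\int_V\widehat U(y)\,\dd y=0,\qquad\int_V y\,\widehat U(y)\,\dd y=0,\qquad
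\int_V\|y\|^2\,\widehat U(y)\,\dd y=0 .
\end{equation}
On a cell $C_i$ which meets the interior of $V$ we can write
$\widehat U(y)=\|y-\hat x_i\|^2+\hat h_i$. This defines the \emph{recovered
generators} $(\hat x_i,\hat h_i)$.

A generator inserted at $x$ would be visible if its weight did not exceed
\begin{equation}\label{T}
T(x):=\sup_{y\in\R^d}\bigl(U(y)-\|y-x\|^2\bigr).
\end{equation}
Let $p(h):=\BP(T(0)\ge h)$, and note that $p(h)\ge e^{-\Lambda(h)}>0$. The empirical
counterpart of $T$ is $\widehat T(x):=\max_{y\in V}(\widehat U(y)-\|y-x\|^2)$. Divide
$V'$ into $K:=\lfloor n^{1/10}\rfloor^d$ congruent cubes $B_1,\dots,B_K$, and put
$\widehat A_k(h):=|\{x\in B_k:\widehat T(x)\ge h\}|$. Our estimator is
\begin{equation}\label{est}
\widehat F_n:=\widetilde F_n^{\,\circ},\qquad
\widetilde F_n:=\frac1K\sum_{k=1}^K\widetilde F_{n,k},\qquad
\widetilde F_{n,k}:=\sum_{i:\,\hat x_i\in B_k}
\frac{\delta_{\hat h_i}}{\widehat A_k(\hat h_i)} .
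\end{equation}
In the manner of the Nelson--Aalen estimator, each weight is divided by the
volume of the region in which it could have been seen. Terms with denominator
zero are omitted. If \eqref{inv} has no unique solution, or if $\widetilde F_n=0$,
the estimator is defined arbitrarily.

Section \ref{sec:rec} determines the error in the recovered generators. It also
shows that the first estimator of \cite{JJV1} stays consistent when it is
computed from them. Section \ref{sec:vis} provides estimates for the visible
generators. In Section \ref{sec:clt} we prove consistency and asymptotic
normality of \eqref{est}, and in Section \ref{sec:eff} its efficiency.
Section \ref{sec:sec} deals with sections.

\section{Recovery of the generators}\label{sec:rec}

From now on $F$ is normalized, $h_0$ is the left end of its support, and $n$ is
large. The letters $c,C$ denote positive constants which may change from line to
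line. They depend only on $d$, $F$ and on levels or test functions that have been
fixed. \emph{With high probability} means with probability tending to one.

By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, almost surely any $d+1$
nuclei are affinely independent and no point lies in more than $d+1$ cells. The
tessellation is then face-to-face and normal; see \cite{LZ}. In particular, a
$(d-2)$-face belongs to exactly three cells, any two of which have a common facet
containing it.

Choose $h_1$ with $F(h_1)>0$. Let $E_n$ be the event that every ball of radius $r$
with centre in $W_{3n}$ contains the nucleus of a generator of weight at most $h_1$.

\begin{lemma}\label{loc}
We have $\BP(E_n^c)\le Cn^de^{-cr^2}$, and the following holds on $E_n$.
\begin{enumerate}
\item[\rm(i)] $h_0\le U\le2r^2$ on $W_{3n}$. If the cell of $(x,h)$ contains
$y\in W_{3n}$, then $h\le2r^2$ and $\|x-y\|\le2r$.
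\item[\rm(ii)] For $x\in W_{2n}$, the supremum in \eqref{T} is attained at a vertex
of the tessellation, all maximizers lie in $B(x,2r)$, and $h_0\le T(x)\le2r^2$.
\item[\rm(iii)] If $(x,h)\in\eta^*$ and $x\in W_{2n}$, then $h=T(x)$ and the cell of
$(x,h)$ lies in $B(x,2r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim is a union bound over a grid of cubes of diameter $r$. On $E_n$
we have $U\le r^2+h_1$ on $W_{3n}$, which gives (i). The function
$y\mapsto U(y)-\|y-x\|^2$ is a minimum of affine functions, hence concave. It is at
least $h_0$ at $x$ and at most $-2r^2<h_0$ on the boundary of $B(x,2r)$. So its
maximum is attained, and only inside this ball. The maximizers in a given cell
form a bounded face of that cell, so one of them is a vertex. This proves (ii).
For a visible generator the maximum equals $h$, and the set of maximizers is its cell.
\end{proof}

By the Borel--Cantelli lemma, almost surely \eqref{T} is attained for all $x$. The
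next lemma is a version for a window of the known non-uniqueness description of
Laguerre generators; compare \cite{Aur,Duan}.

\begin{lemma}\label{space}
On $E_n$, the space $\mathcal L$ is almost surely spanned by the affine functions
and $\Phi_0(y):=\|y\|^2-U(y)$.
\end{lemma}

\begin{proof}
On the cell $C_i$ of $(x_i,h_i)$, the function $\Phi_0$ is affine with gradient $2x_i$.
Let $\Phi$ be continuous on $W_n$ and affine on each cell, with gradients $2v_i$. If
$C_i$ and $C_j$ have a common facet which meets the interior of $W_n$, then $v_i-v_j$
is orthogonal to it. Thus $v_i-v_j=s_{ij}(x_i-x_j)$ with $s_{ij}=s_{ji}\in\R$.

Suppose that $C_i$ lies in the interior of $W_n$. Take two of its facets which
meet in a $(d-2)$-face, and let $C_j,C_k$ be the corresponding neighbours. Then
\[
s_{ij}(x_i-x_j)+s_{jk}(x_j-x_k)+s_{ki}(x_k-x_i)=0 .
\]
The three nuclei are not collinear, so $s_{ij}=s_{jk}=s_{ki}$. As $d\ge2$, the facets
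of $C_i$ are connected through $(d-2)$-faces, and $s_{ij}$ does not depend on $j$. The
cells meeting the interior of $V$ are connected through facets, and they lie in
the interior of $W_n$ by Lemma \ref{loc}. Hence all their coefficients $s_{ij}$ have a
common value $\lambda$, and $\Phi-\lambda\Phi_0$ is affine on $V$.
\end{proof}

\begin{lemma}\label{cov}
The function $u\mapsto\cov(U(0),U(u))$ is non-negative, integrable, and tends to
zero at infinity. Consequently, $\var\int_V eU\le C\int_Ve^2$ for all $e\in L^2(V)$.
\end{lemma}

\begin{proof}
We use the bound for second-order empty space functions from
\cite[Section 2]{HLPW}. Let
\[
\kappa(u;s,t):=\int\bigl|B(0,(s-h)_+^{1/2})\cap B(u,(t-h)_+^{1/2})\bigr|\,F(\dd h)
\le\min\{\Lambda(s),\Lambda(t)\}.
\]
Then $\BP(U(0)>s,U(u)>t)=e^{-\Lambda(s)-\Lambda(t)+\kappa(u;s,t)}$. Hoeffding's
covariance identity and $1-e^{-\kappa}\le\kappa$ give
\[
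0\le\cov(U(0),U(u))\le\int_{h_0}^\infty\int_{h_0}^\infty
\kappa(u;s,t)\,e^{-(\Lambda(s)+\Lambda(t))/2}\,\dd s\,\dd t .
\]
Here $\int\kappa(u;s,t)\,\dd u=\kappa_d^2\int(s-h)_+^{d/2}(t-h)_+^{d/2}F(\dd h)$ grows at
most polynomially, while $\Lambda(t)\ge ct$ for large $t$. This gives integrability.
The decay follows by dominated convergence, and the variance bound by the
Cauchy--Schwarz inequality.
\end{proof}

Let $P$ be the orthogonal projection of $U$ in $L^2(V)$ onto the span of
$1,y_1,\dots,y_d,\|y\|^2$, regarded as a polynomial on $\R^d$. Write $P=a+Q$, where $a$
is constant and $\int_VQ=0$. Let $\gamma$ be the coefficient of $\|y\|^2$ in $P$, put
$\lambda:=(1-\gamma)^{-1}$, and define
\[
\theta(x):=x+\tfrac\lambda2\nabla Q(x),\qquad
\psi(x,h):=\lambda\bigl(h-a-Q(x)\bigr)-\tfrac{\lambda^2}4\|\nabla Q(x)\|^2 .
\]
The map $\theta$ is affine, and its linear part is $\lambda$ times the identity.

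\begin{proposition}\label{rec}
We have
\begin{equation}\label{Q}
a=O_P(1),\quad\sup_{W_n}|Q|=O_P(\eps),\quad\sup_{W_n}\|\nabla Q\|=O_P(\eps/n),
\quad\lambda-1=O_P(\eps/n^2).
\end{equation}
With high probability, \eqref{inv} has the unique solution $\widehat U=\lambda(U-P)$,
the recovered generators are $(\hat x_i,\hat h_i)=(\theta(x_i),\psi(x_i,h_i))$, and
\begin{equation}\label{That}
\widehat T(\theta(x))=\psi(x,T(x)),\qquad x\in W_{n-8r}.
\end{equation}
\end{proposition}

\begin{proof}
Centring and normalizing $y_1,\dots,y_d,\|y\|^2$ in $L^2(V)$ gives orthonormal
polynomials $e_1,\dots,e_{d+1}$. Their derivatives of order $m\in\{0,1,2\}$ are
$O(\eps n^{-m})$ on $W_n$. The coefficients $\int_Ve_jU$ of $Q$ have mean zero by
stationarity, and bounded variance by Lemma \ref{cov}. Together with
$\BE|a|\le\BE|U(0)|$, this proves \eqref{Q}.

By Lemma \ref{space}, on $E_n$ the candidates for $\widehat U$ are the functions
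$(1-t)\|y\|^2+tU(y)-\ell(y)$ with $t\in\R$ and $\ell$ affine. Condition \eqref{inv} says that
$(1-t)\|y\|^2+tP-\ell=0$. For $\gamma\ne1$ this determines $t=\lambda$ and $\ell$, and gives
$\widehat U=\lambda(U-P)$. Completing the square, we obtain
\[
\lambda\bigl(\|y-x\|^2+h-P(y)\bigr)=\|y-\theta(x)\|^2+\psi(x,h)
\]
for all $x,y,h$. This identifies the recovered generators. It also shows that
\[
\widehat U(y)-\|y-\theta(x)\|^2=\lambda\bigl(U(y)-\|y-x\|^2\bigr)+\psi(x,0).
\]
For $\lambda>0$, maximizing over $y\in V$ and using Lemma \ref{loc}(ii) gives \eqref{That}.
\end{proof}

By Lemma \ref{loc}(iii), with high probability every visible generator with
$\theta(x)\in V'$ has its cell in $V$, and is therefore recovered.

\begin{remark}
Recovering the nuclei accurately is not enough. Let $x(y)$ be the nucleus of the
cell containing $y$, and let $\xi(y):=x(y)-y=-\nabla U(y)/2$. Suppose that the nuclei
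$tx+v$ are chosen by minimizing $\int_V\|tx(y)+v-y\|^2\dd y$. With bars denoting means
over $V$, this gives $v=-t\bar\xi$ and
\[
1-t=\frac{\overline{\langle y,\xi\rangle}+\overline{\|\xi\|^2}-\|\bar\xi\|^2}
{\overline{\|y+\xi\|^2}-\|\bar\xi\|^2}.
\]
By the divergence theorem, $\overline{\langle y,\xi\rangle}$ is $d/2$ times the difference of
the means of $U$ over $V$ and over $\partial V$. It tends to zero in probability by
Lemma \ref{cov}. The ergodic theorem now yields $v\to0$ and
$n^2(1-t)\to3\,\BE\|\xi(0)\|^2/d>0$. So the nuclei are recovered with uniformly
vanishing error. The associated weights, however, are
$th+t(1-t)\|x\|^2-2t\langle v,x\rangle$ up to a constant, and their error varies by an
amount of at least order one across the window.
\end{remark}

The first estimator of \cite{JJV1}, computed from the recovered generators, is the
measure $F_n^0$ determined recursively by
\[
F_n^0(\dd h)=e^{\Lambda_{F_n^0}(h)}\,\Gamma_n(\dd h),\qquad
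\Gamma_n:=\frac1{|V'|}\sum_{i:\,\hat x_i\in V'\cap C_i}\delta_{\hat h_i}.
\]

\begin{proposition}\label{old}
At every continuity point $z$ of $F$, we have $(F_n^0)^\circ(z)\to F(z)$ in probability.
\end{proposition}

\begin{proof}
We may add $a$ to all recovered weights. By Proposition \ref{rec} and
Lemma \ref{loc}(i), the recovered generators then differ uniformly by $o_P(1)$ from
the true ones. By the Mecke formula, the generators whose nucleus lies in their
own cell have intensity measure $\dd x\,\Gamma(\dd h)$ with
$\Gamma(\dd h):=e^{-\Lambda(h)}F(\dd h)$, and almost surely no nucleus lies on the
boundary of its cell. Hence the intensity of generators of bounded weight whose
nucleus is within distance $t$ of that boundary tends to zero with $t$. The ergodic
theorem thus gives $\Gamma_n(z)\to\Gamma(z)$ in probability at continuity points. By
passing to subsequences we may assume almost sure convergence.

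Fix a continuity point $z_0$ and put $L:=\Lambda(z_0)+1$. On $(-\infty,z_0]$ consider
$\nu_n:=\exp(\Lambda_{F_n^0}\wedge L)\,\Gamma_n$. This measure agrees with $F_n^0$ until
$\Lambda_{F_n^0}$ reaches $L$, so $\nu_n=\exp(\Lambda_{\nu_n}\wedge L)\,\Gamma_n$. The $\nu_n$
have bounded masses and supports in a fixed compact interval. If a subsequence
converges weakly to $\nu$, then $\Lambda_{\nu_n}\to\Lambda_\nu$ uniformly on $(-\infty,z_0]$,
and $\nu=\exp(\Lambda_\nu\wedge L)\,\Gamma$. The measure $F$ solves the same equation. Since
$\Lambda_\nu(h)=\frac{d\kappa_d}2\int_{-\infty}^h(h-t)^{d/2-1}\nu(t)\,\dd t$, we get
\[
|\nu(z)-F(z)|\le C\int_{-\infty}^z|\nu(t)-F(t)|\,\dd t,\qquad z\le z_0 .
\]
As in \cite{JJV1}, Gronwall's inequality gives $\nu=F$ on $(-\infty,z_0]$. In
particular $\Lambda_{\nu_n}(z_0)<L$ eventually, so that $F_n^0=\nu_n\to F$ on this
half-line. It follows that $F_n^0g(\cdot-s)\to Fg(\cdot-s)$ for every $s$, and the
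normalizing shift tends to zero.
\end{proof}

\section{Properties of the visible generators}\label{sec:vis}

Let $H$ be the set of $(x,h)$ with $\|y-x\|^2+h>U(y)$ for all $y$. It is determined by
$\eta^*=\eta\setminus H$, and almost surely $H=\{(x,h):h>T(x)\}$. For a bounded
measurable function $u$ which vanishes outside a set of finite $\mu$-measure, put
\[
M(u):=\sum_{\zeta\in\eta^*}u(\zeta)-\int_{H^c}u\,\dd\mu .
\]
The next lemma is a case of the spatial Markov property of the Poisson process
\cite{Zuyev}, which was applied to unbiased estimation by Baldin and Rei{\ss}
\cite{BR} and by Last and Molchanov \cite{LM}. We include the short proof.

\begin{lemma}\label{markov}
Given $\eta^*$, the process $\eta\cap H$ is Poisson with intensity measure $\mu|_H$.
\end{lemma}

\begin{proof}
Let $\mu(D)<\infty$ and $\zeta_1,\dots,\zeta_m\in D\setminus\eta$. The invisible generators
in $D$ of $\eta\cup\{\zeta_1,\dots,\zeta_m\}$ are exactly $\zeta_1,\dots,\zeta_m$ if and only if
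$\eta\cap H\cap D=\emptyset$ and all $\zeta_j\in H$. In this case the added points change
neither $U$ nor $\eta^*$. Applying the multivariate Mecke formula and summing over
$m$, we get for bounded measurable $\Psi$ and $w$ that
\[
\BE\,\Psi(\eta^*)\prod_{\zeta\in\eta\cap H\cap D}w(\zeta)
=\BE\,\Psi(\eta^*)\,\I\{\eta\cap H\cap D=\emptyset\}\exp\int_{H\cap D}w\,\dd\mu .
\]
The same identity with $w$ replaced by $1$ shows that the right-hand side equals
$\BE\,\Psi(\eta^*)\exp\int_{H\cap D}(w-1)\,\dd\mu$. This is the asserted conditional
generating functional.
\end{proof}

Thus $M(u)=\BE[\sum_\eta u-\int u\,\dd\mu\mid\eta^*]$. By Jensen's inequality, $M(u)$
inherits the second moment bound and the Bernstein inequality of a Poisson
integral. With $v:=\int u^2\dd\mu$, and $|u|\le1$ in the second inequality, these are
\begin{equation}\label{bern}
\BE M(u)^2\le v,\qquad\BP(|M(u)|\ge t)\le2\exp\Bigl(-\frac{t^2}{2v+2t/3}\Bigr).
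\end{equation}
Moreover, also for complex $u$,
\begin{equation}\label{exp}
\BE\Bigl[\exp\Bigl(\sum_{\zeta\in\eta}u(\zeta)-\int(e^u-1)\,\dd\mu\Bigr)\Bigm|\eta^*\Bigr]
=\exp\Bigl(M(u)-\int_{H^c}(e^u-1-u)\,\dd\mu\Bigr),
\end{equation}
and both sides have expectation one.

Let $b:=|B_k|$, which is of order $n^{9d/10}$. Define
\[
A_k(h):=|\{x\in B_k:T(x)\ge h\}|,\qquad
N_k:=\sum_{(x,h)\in\eta^*,\;x\in B_k}\delta_h,\qquad
M_k(\dd h):=N_k(\dd h)-A_k(h)F(\dd h).
\]

\begin{lemma}\label{blocks}
Fix $z_0\in\R$. With high probability, the following holds for all $k\le K$.
\begin{enumerate}
\item[\rm(i)] $\sup_h|A_k(h)/b-p(h)|\le r^Cb^{-1/2}$.
\item[\rm(ii)] $|A_k(s)-A_k(t)|\le r^Cb\,|s-t|$ for all $s,t\in\R$.
\item[\rm(iii)] $|M_k(I)|\le r^C\bigl(1+\sqrt{bF(I)}\bigr)$ for all intervals
$I\subset(-\infty,z_0]$. In particular, $N_k(z_0)\le Cb$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Define $T_r(x)$ by \eqref{T}, using only $y\in B(x,2r)$ and only generators with
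nucleus in $B(x,4r)$. This field is stationary and $8r$-dependent. By Lemma
\ref{loc} it agrees with $T$ on $W_{2n}$ if $E_n$ occurs. Divide $B_k$ into congruent
cubes of side between $9r$ and $18r$. They form $2^d$ families within which the
restrictions of $T_r$ are independent. By Hoeffding's inequality,
$|\{x\in B_k:T_r(x)\ge h\}|/b$ deviates from its mean by more than $r^{1+d/2}b^{-1/2}$
with probability at most $Ce^{-cr^2}$. The same holds with $>$ in place of $\ge$. Take a
union bound over $k$ and over the quantiles of $T_r(0)$ of orders $j/n^d$, and use
monotonicity in $h$. The mean differs from $p(h)$ by at most $\BP(E_n^c)$.

(ii) By \eqref{class} and the Poisson tail bound, with high probability every unit
lattice cube in $W_{3n}$ contains at most $r^C$ nuclei of weight at most $2r^2$. A
vertex is determined by the $d+1$ generators whose cells contain it. So by Lemma
\ref{loc}(i) at most $r^Cb$ vertices lie within distance $2r$ of $B_k$. For $x\in B_k$ we
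have $T(x)=U(y)-\|x-y\|^2$ for one such vertex $y\in B(x,2r)$. For fixed $y$ and $s<t$,
the set of $x\in B(y,2r)$ with $s\le U(y)-\|x-y\|^2<t$ has volume at most
$Cr^{d-2}(t-s)$. Now sum over $y$.

(iii) For a fixed interval, \eqref{bern} gives $|M_k(I)|\le r^2(1+\sqrt{bF(I)})$ except
with probability $2e^{-cr^2}$. Partition $(-\infty,z_0]$ into at most $Cb$ intervals, each
of which is a single point or has $F$-measure at most $1/b$. Take a union bound over
$k$ and over all intervals composed of these pieces. An arbitrary interval is such
an interval together with parts of at most two pieces $J$ with $F(J)\le1/b$. Each
part contributes at most $N_k(J)+1\le|M_k(J)|+2$.
\end{proof}

Let $\mathcal W$ be the space of measurable functions on $\R$ which are bounded on
$[h_0,\infty)$ and vanish on a right half-line. We identify functions that agree
$F$-almost everywhere and use the inner product
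$\langle w,w'\rangle_p:=\int ww'p\,\dd F$, with norm $\|\cdot\|_p$.

\begin{lemma}\label{Mclt}
For $w\in\mathcal W$ we have
$Y_n(w):=|W_n|^{-1/2}M(\I_{V'}\otimes w)\tod N(0,\|w\|_p^2)$.
\end{lemma}

\begin{proof}
Take $u:=\mathrm it|W_n|^{-1/2}\,\I_{V'}\otimes w$ in \eqref{exp}. This gives
$\BE e^{\mathrm itY_n(w)}R_n=1$, where $R_n:=\exp(-\int_{H^c}(e^u-1-u)\,\dd\mu)$. The $R_n$ are
uniformly bounded, and $R_n\to\exp(t^2\|w\|_p^2/2)$ in probability by Lemma
\ref{blocks}(i). Hence $\BE e^{\mathrm itY_n(w)}\to\exp(-t^2\|w\|_p^2/2)$.
\end{proof}

\section{Asymptotic normality}\label{sec:clt}

The errors in the recovered weights have the same order $\eps$ as the sampling
error. Their effect nevertheless cancels, because they are almost constant on
each cube $B_k$ and have almost zero mean over the window. Let $q_k$ be the value of
$Q$ at the centre of $B_k$. From \eqref{Q} and $\int_VQ=0$ we obtain
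\begin{equation}\label{qk}
\max_k|q_k|=O_P(\eps),\qquad\frac1K\sum_kq_k=o_P(\eps).
\end{equation}
Put $\delta:=\eps n^{-1/11}$ and
\[
F^*(z):=\widetilde F_n(z-a),\qquad\bar F(z):=\frac1K\sum_kF(z+q_k),\qquad
Z_k(\dd h):=\frac{M_k(\dd h)}{b\,p(h)},\qquad Z:=\frac1K\sum_kZ_k .
\]
By \eqref{bern}, $\BE Z(z)^2\le C\eps^2$ uniformly on every left half-line.

\begin{proposition}\label{exp2}
Fix $z_1\in\R$. There are random variables $\rho_n=o_P(\eps)$ such that, with high
probability,
\begin{equation}\label{sand}
\bar F(z+s-\delta)-\Delta(z)-\rho_n\le F^*(z+s)-Z(z)\le\bar F(z+s+\delta)+\Delta(z)+\rho_n
\end{equation}
for all $z\le z_1$ and $|s|\le r\eps$, where
$\Delta(z):=r^Cb^{-1/2}F([z-3r\eps,z+3r\eps])^{1/2}$.
\end{proposition}

\begin{proof}
Put $z_0:=z_1+1$. We work on $E_n$ and on the events of Proposition \ref{rec} and
Lemma \ref{blocks}. We may also assume that each quantity in \eqref{Q} is at most $r$
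times its stated order. In particular $A_k\ge cb$ on $(-\infty,z_0]$.

We first compare $\widetilde F_{n,k}$ with $F_k(\dd h):=N_k(\dd h)/A_k(h)$. If $x$ is within
distance $1$ of $B_k$ and $h_0\le h\le2r^2$, then
\[
\|\theta(x)-x\|\le r\eps/n,\qquad|\psi(x,h)-(h-a-q_k)|\le\delta .
\]
For such $(x,h)$, \eqref{That} gives
\[
\widehat A_k(\psi(x,h))=\lambda^d\,
\bigl|\{x'\in\theta^{-1}B_k:\psi(x',T(x'))\ge\psi(x,h)\}\bigr| .
\]
The condition on the right holds if $T(x')\ge h+2\delta$ and fails if $T(x')<h-2\delta$.
Further, $|\lambda^d-1|\le\delta$, and the symmetric difference of $B_k$ and $\theta^{-1}B_k$
has volume at most $b\delta$. Lemma \ref{blocks}(ii) therefore yields
$|\widehat A_k(\psi(x,h))-A_k(h)|\le r^Cb\delta$. Let $D_k$ count the generators of
weight at most $z_0$ with nucleus within distance $r\eps/n$ of $\partial B_k$. Since
$N_k(z_0)\le Cb$, we find for $z\le z_0-\delta$ that
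\begin{equation}\label{step1}
F_k(z-\delta)-\rho_{n,k}\le\widetilde F_{n,k}(z-a-q_k)\le F_k(z+\delta)+\rho_{n,k},
\end{equation}
where $\rho_{n,k}:=r^C\delta+CD_k/b$. As $\BE D_k/b\le Cr\eps/n$, the mean of the
$\rho_{n,k}$ over $k$ is $o_P(\eps)$.

Next we linearize $F_k$. On $(-\infty,z_0]$ we have
\[
F_k-F-Z_k=b^{-1}\chi M_k,\qquad\chi:=\frac b{A_k}-\frac1p .
\]
By Lemma \ref{blocks}(i), $|\chi|\le r^Cb^{-1/2}$. Being a difference of bounded
monotone functions, $\chi$ has total variation at most $C$. For any function $\chi$ of
bounded variation on an interval $I$,
\begin{equation}\label{parts}
\Bigl|\int_I\chi\,\dd M_k\Bigr|\le\Bigl(\sup_I|\chi|+\mathrm{TV}_I(\chi)\Bigr)
\sup_{I'}|M_k(I')|,
\end{equation}
where $I'$ runs through the subintervals of $I$. This follows by splitting $\chi$ into
a constant and two monotone functions and integrating over their level sets.
Now partition $(-\infty,z]$, $z\le z_0$, into at most $Cb^{1/2}$ intervals, each a single
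point or of $F$-measure at most $b^{-1/2}$. By \eqref{parts} and Lemma
\ref{blocks}(iii), the intervals of the second kind contribute at most $r^Cb^{1/4}$
in total to $\int\chi\,\dd M_k$. By the Cauchy--Schwarz inequality, the single points $h$
contribute at most
\[
r^Cb^{-1/2}\sum_h\bigl(1+\sqrt{bF(\{h\})}\bigr)\le r^Cb^{1/4}.
\]
Consequently,
\begin{equation}\label{step2}
\sup_{z\le z_0}|F_k(z)-F(z)-Z_k(z)|\le r^Cb^{-3/4}=o(\eps).
\end{equation}

Finally, \eqref{parts} for the function $1/p$ and Lemma \ref{blocks}(iii) give
\begin{equation}\label{step3}
|Z_k(z+t)-Z_k(z)|\le\Delta(z)+r^C/b,\qquad z\le z_1,\quad|t|\le3r\eps .
\end{equation}
Apply \eqref{step1} at $z+s+q_k$, insert \eqref{step2} and \eqref{step3}, and average
over $k$.
\end{proof}

We call $f$ \emph{admissible} if it is continuously differentiable and vanishes on
a right half-line, or if $f=\I_{(-\infty,z]}$ and the distribution function of $F$ is
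differentiable at $z$. In the second case we put $Ff':=-F'(z)$. Recall that $Fg'<0$, and
define
\begin{equation}\label{sigma}
\tilde f:=f-\frac{Ff'}{Fg'}\,g,\qquad
\sigma_F^2(f):=\int\frac{\tilde f(h)^2}{p(h)}\,F(\dd h).
\end{equation}
Then $\tilde f/p\in\mathcal W$ and $\sigma_F(f)=\|\tilde f/p\|_p<\infty$.

\begin{theorem}\label{main}
Let $d\ge2$, and let $F$ be normalized and satisfy \eqref{class}. For every $z_1\in\R$,
\begin{equation}\label{L1}
\int_{-\infty}^{z_1}|\widehat F_n(z)-F(z)|\,\dd z=O_P(|W_n|^{-1/2}).
\end{equation}
In particular, $\widehat F_n(z)\to F(z)$ in probability at every continuity point of
$F$. For every admissible $f$,
\begin{equation}\label{lin}
\sqrt{|W_n|}\,\bigl(\widehat F_nf-Ff\bigr)=Y_n(\tilde f/p)+o_P(1)\tod N\bigl(0,\sigma_F^2(f)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
By the Cauchy--Schwarz inequality,
$\int_{-\infty}^{z_1}\Delta(z)\,\dd z\le r^Cb^{-1/2}\eps^{1/2}=o(\eps)$. A shift by $\delta$ changes
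$\bar F$ by $O(\delta)$ in $L^1$ on a left half-line. With high probability, $F^*(z+s)$,
$\bar F(z+s)$ and $Z(z)$ vanish for $z<h_0-1$. So \eqref{sand} implies
\begin{equation}\label{L1exp}
\sup_{|s|\le r\eps}\int_{-\infty}^{z_1}|F^*(z+s)-\bar F(z+s)-Z(z)|\,\dd z=o_P(\eps).
\end{equation}
Let $f$ be admissible and continuously differentiable, and let $s=O_P(\eps)$ be a
possibly random shift. Integration against $-f'$, Taylor's formula and \eqref{qk} give
\begin{equation}\label{shift}
F^*f(\cdot-s)=\frac1K\sum_kFf(\cdot-s-q_k)+Zf+o_P(\eps)=Ff-sFf'+Zf+o_P(\eps).
\end{equation}
If $f=\I_{(-\infty,z]}$ is admissible, then $\Delta(z)=o(\eps)$, and \eqref{qk} gives
$\bar F(z+s\pm\delta)=F(z)+sF'(z)+o_P(\eps)$. Hence \eqref{shift} follows in this case
directly from \eqref{sand}.

By definition, $\widehat F_n(z)=F^*(z+\hat s)$, where $\hat s$ solves $F^*g(\cdot-\hat s)=1$.
The function $s\mapsto F^*g(\cdot-s)$ is non-decreasing, and $Zg=O_P(\eps)$. Applying
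\eqref{shift} to $g$ with $s=\pm L\eps$, for large constants $L$, shows that
$\hat s=O_P(\eps)$. Now \eqref{L1} follows from \eqref{L1exp}, \eqref{qk} and
$\BE Z(z)^2\le C\eps^2$. Convergence at continuity points follows by monotonicity.

Taking $f=g$ and $s=\hat s$ in \eqref{shift} gives $\hat s=Zg/Fg'+o_P(\eps)$. One more
application of \eqref{shift} then yields $\widehat F_nf-Ff=Z\tilde f+o_P(\eps)$. Since
$Z\tilde f=M(\I_{V'}\otimes\tilde f/p)/|V'|$ and $|V'|/|W_n|\to1$, Lemma \ref{Mclt}
completes the proof.
\end{proof}

\begin{remark}
As $Y_n$ is linear, \eqref{lin} holds jointly for finitely many admissible
functions, with covariances $\int\tilde f_1\tilde f_2\,p^{-1}\dd F$.
\end{remark}

\section{Asymptotic efficiency}\label{sec:eff}

Let $\mathcal O_n^+$ denote the enlarged observation which consists of the cells in
$W_n$ together with their true nuclei and weights. Fix an admissible $f$. For
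$w\in\mathcal W$ consider the local alternative and its parameter value
\[
F_{n,w}:=\bigl(1+|W_n|^{-1/2}w\bigr)F,\qquad\tau_{n,w}:=F_{n,w}^{\,\circ}f .
\]
We write $\BE_{n,w}$ for the expectation in the model with weight measure $F_{n,w}$.

\begin{theorem}\label{eff}
Assume the hypotheses of Theorem \ref{main}. Let $\ell\ge0$ be bounded, continuous,
even and non-decreasing on $[0,\infty)$, and let $N$ be standard normal. For all
estimators $S_n$ based on $\mathcal O_n^+$,
\begin{equation}\label{lam}
\sup_{\mathcal I}\,\liminf_{n\to\infty}\,\max_{w\in\mathcal I}\,
\BE_{n,w}\,\ell\bigl(\sqrt{|W_n|}\,(S_n-\tau_{n,w})\bigr)\ge\BE\,\ell\bigl(\sigma_F(f)N\bigr),
\end{equation}
where $\mathcal I$ runs through the finite subsets of $\mathcal W$. Moreover, under
$F_{n,w}$ we have
\[
\sqrt{|W_n|}\,\bigl(\widehat F_nf-\tau_{n,w}\bigr)\tod N\bigl(0,\sigma_F^2(f)\bigr)
\]
for every $w\in\mathcal W$. Thus $S_n=\widehat F_nf$ attains equality in \eqref{lam}.
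\end{theorem}

\begin{proof}
Put $u:=|W_n|^{-1/2}\,\I_{W_{n+2r}}\otimes w$, and let $\BQ_{n,w}$ be the law of the Poisson
process with intensity measure $(1+u)\mu$. This process can be coupled with the one
belonging to $F_{n,w}$ so that they agree on $W_{n+2r}\times\R$. With high probability,
every ball of radius $r$ centred in $W_n$ contains a nucleus of weight at most $h_1$.
As in Lemma \ref{loc}(i), both processes then give the same $\mathcal O_n^+$. We may
therefore work under $\BQ_{n,w}$.

The observation $\mathcal O_n^+$ is a function of $\eta^*$. The density of $\BQ_{n,w}$
with respect to $\BP$ is $\exp(-\int u\,\dd\mu)\prod_\eta(1+u)$. By \eqref{exp}, the
log-likelihood ratio for $\eta^*$ equals
\[
M(\log(1+u))-\int_{H^c}\bigl(u-\log(1+u)\bigr)\,\dd\mu
=Y_n(w)-\tfrac12\|w\|_p^2+o_P(1).
\]
Here we used \eqref{bern}, Lemma \ref{blocks}(i) and $|W_{n+2r}\setminus V'|=o(|W_n|)$. By
Lemma \ref{Mclt} and the linearity of $Y_n$, the experiments in which $\eta^*$ is
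observed are locally asymptotically normal with parameter space
$(\mathcal W,\langle\cdot,\cdot\rangle_p)$.

The solution of $F_{n,w}g(\cdot-s)=1$ is $s=|W_n|^{-1/2}(F(gw)/Fg'+o(1))$. Hence
\[
\sqrt{|W_n|}\,(\tau_{n,w}-Ff)\to F(fw)-\frac{Ff'}{Fg'}\,F(gw)=\langle\tilde f/p,w\rangle_p .
\]
The limit is a linear functional of $w$ with norm $\sigma_F(f)$. For locally
asymptotically normal experiments and a parameter with such a derivative,
\eqref{lam} is the conclusion of the local asymptotic minimax theorem
\cite[Theorem 3.11.5]{VW}. Finally, \eqref{lin} and Le Cam's third lemma
\cite[Section 3.10]{VW} show that $\sqrt{|W_n|}\,(\widehat F_nf-Ff)$ converges under
$\BQ_{n,w}$ to $N(\langle\tilde f/p,w\rangle_p,\sigma_F^2(f))$. This gives the second assertion.
\end{proof}

\section{The sectional case}\label{sec:sec}

Now let the tessellation live in $\R^{d+j}$, $j\ge1$, with a weight measure $F$ that
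satisfies \eqref{class} and is normalized in that dimension. Suppose that only its
section with $W_n\times\{0\}\subset\R^d\times\R^j$ is observed. Microscopy corresponds to
$d=2$ and $j=1$.

The map $(x,x',h)\mapsto(x,h+\|x'\|^2)$ shows that the section is again a
Poisson--Laguerre tessellation, as proved in \cite{GW}. Its weight measure $G$ is given by
\[
Gf=F(I_jf),\qquad I_jf(h):=\int_{\R^j}f(h+\|x'\|^2)\,\dd x' ,
\]
and satisfies \eqref{class}. The field $U$ of the section is the restriction of the
field in $\R^{d+j}$. So both have the same function $\Lambda$, and $G$ is normalized by
\eqref{norm}. For a smooth $f$ vanishing on a right half-line, put
$Jf:=(-\pi)^{-j}I_jf^{(j)}$, which is a function of the same kind. From
$I_jI_j=I_2^j$ and $I_2f'=-\pi f$ we get $I_jJf=f$, and hence
\begin{equation}\label{abel}
Ff=G(Jf).
\end{equation}
Let $\widehat G_n$ be the estimator \eqref{est} computed from the sectional cells.

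\begin{theorem}
If $f$ is smooth and vanishes on a right half-line, then
\[
\sqrt{|W_n|}\,\bigl(\widehat G_n(Jf)-Ff\bigr)\tod N\bigl(0,\sigma_G^2(Jf)\bigr).
\]
Further, let $\omega:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$. If $z$ is a continuity point of $F$ and $f_n(h):=\omega((h-z)\log n)$, then
$\widehat G_n(Jf_n)\to F(z)$ in probability.
\end{theorem}

\begin{proof}
The first assertion follows from \eqref{abel} and Theorem \ref{main}. The function
$Jf_n$ vanishes on $[z+1,\infty)$, and its derivative is bounded by $Cr^{j+1}$ on
$[h_0-1,z+1]$. With high probability, $\widehat G_n$ has no mass to the left of $h_0-1$.
Integration by parts and \eqref{L1} therefore give
$\widehat G_n(Jf_n)-Ff_n=O_P(r^{j+1}\eps)$. It remains to note that $Ff_n\to F(z)$.
\end{proof}

\begin{remark}
We make no efficiency claim for sections, since a perturbation of $G$ need not
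come from a perturbation of $F$. Linear sections are not covered either, because
Lemma \ref{space} fails for $d=1$.
\end{remark}

\end{document}
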